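\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,booktabs}
\usepackage[authoryear,round]{natbib}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\PoA}{PoA}
\DeclareMathOperator{\Eq}{Eq}
\DeclareMathOperator{\Opt}{Opt}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\net}{\mathcal N}
\newcommand{\degs}{\mathcal D}
\newcommand{\crit}{\mathcal U}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[How often is selfish routing bad?]{How often is selfish routing bad?\\ The price of anarchy between light and heavy traffic}
\author{Claude}
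\date{Autonomous unpublished manuscript}

\begin{abstract}
In nonatomic routing games with polynomial costs, the price of anarchy (PoA) is known to approach $1$ in light and in heavy traffic. This paper determines how much inefficiency fits between the two limits. Consider a network of two-way roads with $\beta$ independent cycles, whose costs involve $r$ distinct exponents. We show that it has at most $(r-1)\beta$ critical values of the optimal cost, away from which $\PoA-1$ decays as a power law. The estimate is uniform over all demand matrices, its constants do not depend on the size of the network, and the number $(r-1)\beta$ is attained on every graph. In particular, the area under the graph of $\PoA-1$ against the logarithm of the demand is $O(\beta)$. One-way roads change the answer: for directed networks with $m$ edges, the largest area is $\Theta(m^2)$. With a single origin-destination pair, it is governed by the longest monotone path in an arrangement of lines. It is then $\Theta(m)$ for affine, quadratic and BPR costs and $\Theta(m^{3/2})$ for cubic costs, and its exponent tends to $2$ with the degree.
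\end{abstract}

\maketitle

\begin{center}\small
``\emph{The road up and the road down are one and the same.}''
\end{center}
\begin{flushright}\small
--- Heraclitus, Fragment 60
\end{flushright}

\section{Introduction}

A city that considers coordinating its traffic has to plan for more than one level of demand. Its roads will stay in place for decades, while the flow on them changes from night to rush hour and from one year to the next. The benefit of coordination changes too. In their model of Boston, \citet{YGJ08} found that uncoordinated route choice raises travel times by about $30\%$ at one level of demand, and by very little when demand is much lower or much higher. This leads to a natural question: \emph{over how much of the range of possible demands can a planner make a difference?}

The standard measure of this difference is the \emph{price of anarchy} (PoA), the equilibrium cost divided by the optimal cost \citep{KP99}. Its worst value is $4/3$ for affine costs \citep{RT02} and $\Theta(d/\log d)$ for polynomials of degree $d$, and it is reached on two parallel links \citep{R03}. These bounds allow the demand to be tuned to the network. \citet{CCMS20} fixed the network instead, and proved that with polynomial costs the PoA tends to $1$ as the demand tends to $0$ or to $\infty$.

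Inefficiency is thus confined to an intermediate regime. To gauge its width, the same authors derived convergence rates, but the constants in these rates depend on the cost coefficients and on the demand pattern. Inside the regime, the equilibrium can change its set of routes exponentially many times \citep{KW19,CDS24a}. We therefore ask:
\begin{enumerate}
\item[\itshape a\upshape)] At how many different scales of demand can one network be inefficient?
\item[\itshape b\upshape)] Is the total inefficiency over all scales bounded independently of the cost coefficients and the demand pattern?
\item[\itshape c\upshape)] Which features of the network and of its costs determine the answer?
\end{enumerate}

\subsection{Our contributions}

Our main result concerns networks in which every road can be traveled in both directions at comparable cost. For the usual costs $a_e+b_ex^d$ of the Bureau of Public Roads (BPR), it can be summarized as follows.
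\begin{quotation}\centering\itshape
A two-way network is inefficient at no more scales\\ than it has independent cycles.
\end{quotation}
Precisely, suppose there are $\beta$ independent cycles and the exponents of the costs lie in a set $\degs$. Theorem~\ref{thm:twoway} gives at most $(|\degs|-1)\beta$ \emph{critical levels} such that, for every demand matrix, $\PoA-1$ decays exponentially in the distance from the logarithm of the optimal cost to the nearest one. The constants depend only on the exponents and on the asymmetry between opposite directions. The count is exact for every graph (Theorem~\ref{thm:twoway-tight}). The proof shows that well-separated inefficient demands produce linearly independent cycles.

Next, we study the \emph{total inefficiency} $\int_0^\infty(\PoA-1)\,dM/M$, where $M$ scales the demand. Table~\ref{tab} gives its worst-case order, with matching upper and lower bounds in every row. Unlike the worst value of the PoA and its two limits, this quantity depends strongly on the topology. The quadratic upper bound comes from an inequality that also covers non-polynomial costs (Theorem~\ref{thm:general}).

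\begin{table}[ht]
\centering\small
\begin{tabular}{llll}
\toprule
Roads & O/D pairs & Costs & Total inefficiency\\
\midrule
two-way & one or many & any fixed degree & $\Theta(\beta)$\\
one-way & many & any fixed degree & $\Theta(m^2)$\\
one-way & one & affine, quadratic, BPR & $\Theta(m)$\\
one-way & one & cubic & $\Theta(m^{3/2})$\\
\bottomrule
\end{tabular}
\medskip
\caption{The worst case for $m$ edges and $\beta$ independent cycles.}
\label{tab}
\end{table}

The last two rows are instances of an equivalence. With one origin-destination (O/D) pair, the worst total inefficiency is given, up to constants, by the longest monotone path in an arrangement of $\Theta(m)$ lines whose slopes are the exponents of the costs (Theorem~\ref{thm:single}).

\subsection{Related work}

The asymptotic study of the PoA began with \citet{CCS19} and \citet{CCMS20}, following numerical observations such as those of \citet{YGJ08} and \citet{OCW16}. \citet{WMCX21} proved convergence in heavy traffic along arbitrary demand sequences for regularly varying costs, by decomposing the game according to orders of magnitude. Further rates were obtained by \citet{WM23}. These papers are the closest to ours. Theorem~\ref{thm:general} can be read as a quantitative, non-asymptotic form of the decomposition of \citet{WMCX21}. From \citet{CCMS20} we borrow the language of fast, tight and slow edges, and the comparison of the social cost with a multiple of the Beckmann potential.

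Work on the intermediate regime has concentrated on the local shape of the PoA. \citet{CDS24a,CDS24b} analyzed its kinks, \citet{WSW26} studied its smoothness as a function of the whole demand vector, and \citet{DA26} showed that the shape found for affine costs does not carry over to quartic BPR costs. Earlier, \citet{F04} bounded the loss at most traffic rates in terms of the sensitivity of the cost to the demand. To our knowledge, no bound on the number of inefficient scales or on the total inefficiency has appeared before.

On the geometric side, long monotone paths were constructed by Sharir, by \citet{M91} and by \citet{BRSSS04}. Our single-pair examples adapt their idea of nesting small patterns in a grid. \citet{D05} proved upper bounds for a bounded number of slopes, and \citet{PR07} related monotone paths to antichains.

\subsection{Outline of the paper}

Section~\ref{sec:model} sets up the model and Section~\ref{sec:first} gives two examples. Two-way networks are treated in Section~\ref{sec:twoway}, general networks in Section~\ref{sec:general}, and networks with one O/D pair in Section~\ref{sec:single}. The main proofs are collected in the appendices.

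\section{Model and preliminaries}\label{sec:model}

\subsection{Network model}

We use the model of \citet{CCMS20}. A \emph{network} $\net$ consists of a directed multigraph with $m$ edges, finitely many O/D pairs $i$, a nonempty set $\mathcal P^i$ of simple paths for each pair, and a cost function $c_e$ for each edge. The set $\mathcal P^i$ need not contain all paths from the origin to the destination. Each $c_e$ is continuous and nondecreasing on $[0,\infty)$, and is either identically zero or positive on $(0,\infty)$.

Given demands $\mu=(\mu^i)\ge0$, a \emph{flow} $f$ distributes $\mu^i$ over $\mathcal P^i$ for each $i$. It induces the \emph{loads} $x_e=\sum_{p\ni e}f_p$ and has \emph{social cost} $\sum_ex_ec_e(x_e)$.

The costs are \emph{polynomial with exponents in $\degs$} if
\[
c_e(x)=\sum_{k\in\degs}a_{e,k}x^k,\qquad a_{e,k}\ge0,
\]
where $\degs$ is a finite set of at least two nonnegative integers and $x^0\equiv1$. BPR costs correspond to $\degs=\{0,d\}$. Throughout, we write
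\[
d=\max\degs,\qquad
\gamma=\frac12\min_{k\ne l\in\degs}\Bigl|\frac1{k+1}-\frac1{l+1}\Bigr|\ \ge\ \frac1{2d(d+1)}.
\]
A \emph{term} is a pair $j=(e,k)$ with $a_{e,k}>0$. It has coefficient $a_j$, degree $k_j$ and load $x_j=x_e$. Replacing an edge by a series of edges, one for each of its terms, does not change the cost of any path.

\subsection{Equilibrium, optimality, and the price of anarchy}

A flow is a \emph{Wardrop equilibrium} if each pair uses only its cheapest paths. Equilibria are the minimizers of the potential $\Phi(x)=\sum_eC_e(x_e)$, where $C_e(x)=\int_0^xc_e$, and they all have the same social cost $\Eq(\mu)$ \citep{BMW56}. The least social cost is $\Opt(\mu)$. We set $\PoA=\Eq/\Opt$, with $\PoA=1$ if $\Opt=0$. Both $\Eq$ and $\Opt$ are continuous in $\mu$ \citep[see][]{WM23}.

We write $f^*,x^*$ for an equilibrium and its loads, and $\tilde f,\tilde x$ for an optimum and its loads. Then
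\begin{equation}\label{eq:basic}
\Phi(x^*)\le\Phi(\tilde x)\le\Opt .
\end{equation}
For polynomial costs, it follows that $\Eq\le(d+1)\Phi(x^*)\le(d+1)\Opt$.

\subsection{Measuring the intermediate regime}

Call $\eps(\mu)=\PoA(\mu)-1$ the \emph{loss} of a demand and $u(\mu)=\log\Opt(\mu)$ its \emph{level}. The \emph{total inefficiency} of a demand pattern $\lambda$ is
\[
I(\net,\lambda)=\int_0^\infty\eps(M\lambda)\,\frac{dM}M .
\]
The logarithmic scale makes $I$ independent of the unit in which traffic is measured. To treat all patterns at once, let
\[
\Lambda(u)=\sup\{\eps(\mu):u(\mu)=u\},\qquad A(\net)=\int_{\R}\Lambda(u)\,du,
\]
with $\sup\varnothing=0$. The sets $\{\Lambda>\eta\}$, $\eta\ge0$, are $\sigma$-compact by continuity, so $\Lambda$ is measurable. Lebesgue measure is denoted by $|\cdot|$.

\begin{lemma}\label{lem:ray}
Suppose that $\Opt(\lambda)>0$ and put $u(t)=u(e^t\lambda)$. For every Borel set $J\subseteq\R$,
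\[
|J|\le|u(J)|\qquad\text{and}\qquad\int_J\eps(e^t\lambda)\,dt\le\int_{u(J)}\Lambda(u)\,du.
\]
In particular, $I(\net,\lambda)\le A(\net)$.
\end{lemma}

\begin{proof}
Multiplying a flow by $\theta<1$ multiplies its social cost by at most $\theta$. Hence $u(t')-u(t)\ge t'-t$ for $t'>t$, and the inverse of $u$ is $1$-Lipschitz. This gives the first inequality. The second follows by applying the first to the superlevel sets of the integrand.
\end{proof}

\section{First results}\label{sec:first}

\subsection{Pigou's network: one inefficient scale}

Consider two parallel links with costs $1$ and $x$. The PoA equals $1$ for $M\le\frac12$, equals $M^2/(M-\frac14)$ for $\frac12\le M\le1$, and equals $M/(M-\frac14)$ for $M\ge1$. It has a single peak, of height $4/3$, and its total inefficiency is
\[
I_{0,1}=\tfrac12+\log2-\tfrac34\log3\approx0.369 .
\]
Changing the two coefficients only translates this curve along the logarithmic axis.

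More generally, let $I_{k,l}$ be the total inefficiency of two parallel links with costs $x^k$ and $x^l$, where $k\ne l$. For $M>2$, both links are used at equilibrium, with equal costs and hence different marginal costs. So the PoA exceeds $1$ there, and
\[
c_\degs=\min_{k\ne l\in\degs}I_{k,l}>0 .
\]

\subsection{A network with quadratically many inefficient scales}

A network can contain many more of these peaks than it has edges. Take origins $O_1,\dots,O_n$, destinations $D_1,\dots,D_n$, and two hubs $H$ and $H'$. For a parameter $R>1$, give the $m=4n$ edges the costs
\[
O_i\to H:\ R^{ni},\qquad H\to D_j:\ 0,\qquad O_i\to H':\ 0,\qquad H'\to D_j:\ R^{-j}x .
\]
Each pair $(O_i,D_j)$ has exactly two paths, which form a Pigou network.

\begin{proposition}\label{prop:hubs}
There are demand patterns $\lambda_R$ such that the PoA along $M\lambda_R$ tends to $4/3$, as $R\to\infty$, at $m^2/16$ values of $M$ whose logarithms drift apart. Moreover,
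\[
\liminf_{R\to\infty}I(\net_R,\lambda_R)\ge I_{0,1}\,m^2/16 .
\]
\end{proposition}

The proof is in Appendix~\ref{app:examples}. The graph here has only $2n-1$ independent cycles. We show next that the phenomenon disappears once the roads can be used in both directions.

\section{Networks with two-way roads}\label{sec:twoway}

\begin{definition}
A network with polynomial costs is \emph{two-way with asymmetry $\kappa\ge1$} if the following hold.
\begin{enumerate}
\item[(i)] It arises from a connected loopless undirected multigraph by replacing each undirected edge, or \emph{road}, with two opposite edges $e$ and $\bar e$.
\item[(ii)] Every O/D pair may use all its simple paths.
\item[(iii)] $a_{e,k}\le\kappa\,a_{\bar e,k}$ for all $e$ and $k$.
\end{enumerate}
Its \emph{cycle rank} is $\beta=\#\text{roads}-\#\text{vertices}+1$.
\end{definition}

Each direction has its own load, and the demands need not be symmetric. Nothing is assumed about how the coefficients of different roads compare.

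\begin{theorem}\label{thm:twoway}
Let $\net$ be a two-way network with exponents in $\degs$, asymmetry $\kappa$ and cycle rank $\beta$. There is a set $\crit\subset\R$ of at most $(|\degs|-1)\beta$ levels such that, for every demand $\mu$ with $\Opt(\mu)>0$,
\begin{equation}\label{eq:main}
\PoA(\mu)\le1+K\exp\bigl(-\gamma\dist(\log\Opt(\mu),\crit)\bigr),
\end{equation}
where $K=64\,\kappa\,d^2(d+1)$ and $\dist(u,\varnothing)=\infty$.
\end{theorem}

The same set $\crit$ serves for all demands, however unevenly they are spread over the O/D pairs. For BPR costs, $\crit$ has at most $\beta$ elements and $\gamma\ge1/4$. The theorem is proved in Appendix~\ref{app:upper}. Its first consequence bounds the width of the intermediate regime.

\begin{corollary}\label{cor:twoway}
Let $N=(|\degs|-1)\beta$. For every demand pattern $\lambda$ and every $\eta\in(0,d]$,
\[
\bigl|\{t:\PoA(e^t\lambda)>1+\eta\}\bigr|\le\frac{2N}\gamma\log\frac K\eta,
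\qquad
I(\net,\lambda)\le A(\net)\le\frac{2dN}\gamma\Bigl(1+\log\frac Kd\Bigr).
\]
\end{corollary}

\begin{proof}
We have $\Lambda(u)\le\max_{v\in\crit}\min\{d,Ke^{-\gamma|u-v|}\}$. Now apply Lemma~\ref{lem:ray}.
\end{proof}

The number of critical levels cannot be reduced on any graph.

\begin{theorem}\label{thm:twoway-tight}
Fix $\degs$ and a connected loopless multigraph of cycle rank $\beta$, and let $N=(|\degs|-1)\beta$. There are two-way networks $\net_R$ on this graph, with $\kappa=1$, such that the following hold as $R\to\infty$.
\begin{enumerate}
\item[(a)] There are $N$ demands whose levels drift apart and whose losses stay bounded away from $0$. For affine costs, their PoA tends to $4/3$.
\item[(b)] $\liminf A(\net_R)\ge c_\degs N$.
\item[(c)] If the graph has two vertices, a single O/D pair has $\liminf I\ge c_\degs N$.
\end{enumerate}
\end{theorem}

By (a), no estimate of the form \eqref{eq:main} holds with fewer levels, even if $K$ and $\gamma$ may depend on the graph. By (b), the largest value of $A$ on any given graph is $\Theta(\beta)$ for fixed $\degs$ and $\kappa$.

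\section{General networks}\label{sec:general}

We now allow one-way roads, arbitrary path sets and non-polynomial costs. Edges of zero cost are omitted from all sums in this section. Define the \emph{capacity} $s_e(u)$ and the \emph{elasticity} $q_e(u)$ of an edge at level $u$ by
\[
C_e(s_e(u))=e^u,\qquad q_e(u)=e^{-u}\,s_e(u)\,c_e(s_e(u))\ \ge1 .
\]
Thus $(\log s_e)'=1/q_e$, and a monomial of degree $k$ has $q_e\equiv k+1$. We assume that $Q=\sup_{e,u}q_e(u)$ is finite, and we put
\[
\rho_{ef}(u)=\min\Bigl\{\frac{s_e(u)}{s_f(u)},\frac{s_f(u)}{s_e(u)}\Bigr\},\qquad
\osc_e(u)=\sup_{v\le u}e^{v-u}\,|q_e(v)-q_e(u)| .
\]

\begin{theorem}\label{thm:general}
For every network with $Q<\infty$ and every demand of level $u$,
\begin{equation}\label{eq:general}
\PoA(\mu)-1\le2\sum_e\osc_e(u)+2Q\sum_{\{e,f\}}|q_e(u)-q_f(u)|\,\rho_{ef}(u).
\end{equation}
Consequently, with $\TV$ denoting total variation on $\R$,
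\begin{equation}\label{eq:TV}
A(\net)\le2\sum_e\TV(q_e)+2Q^3\sum_{\{e,f\}}\TV(\rho_{ef}).
\end{equation}
\end{theorem}

The right-hand sides depend on the cost functions alone. So inefficiency requires either an edge whose elasticity is changing, or two edges with different elasticities and comparable capacities. The always-inefficient example of \citet{CCMS20} has periodic, nonconstant elasticities, which make the bound \eqref{eq:TV} infinite.

\begin{corollary}\label{cor:poly}
Suppose that the costs are polynomial. For terms $j,l$ of different degrees, let $u_{jl}$ be the unique level at which their capacities are equal. Then
\[
\PoA(\mu)\le1+2d(d+1)\sum_{\{j,l\}:\,k_j\ne k_l}e^{-2\gamma|u(\mu)-u_{jl}|},
\qquad
A(\net)\le2(d+1)^3|\degs|^2m^2 .
\]
\end{corollary}

\begin{proof}
Replace the edges by their terms. Then $\osc_j=0$, $Q\le d+1$, and
\[
\rho_{jl}(u)=\exp\bigl(-|q_j^{-1}-q_l^{-1}|\,|u-u_{jl}|\bigr)\qquad\text{if }k_j\ne k_l.
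\]
There are at most $|\degs|^2m^2/2$ such pairs, and each has $\TV(\rho_{jl})=2$. For terms of equal degree, $\rho_{jl}$ is constant.
\end{proof}

Proposition~\ref{prop:hubs} shows that the order $m^2$ is attained already by affine costs on a planar graph. The corollary also gives power-law rates in both traffic limits that are uniform over demand vectors. For instance, $\Opt(\mu)=O(M)$ as $M=\sum_i\mu^i\to0$, so $\PoA(\mu)=1+O(M^{2\gamma})$ with no salience assumption on the demands.

\section{Networks with a single O/D pair}\label{sec:single}

The example of Proposition~\ref{prop:hubs} needs many O/D pairs. Let $I_\degs(m)$ be the supremum of the total inefficiency over networks with one O/D pair, at most $m$ edges, and exponents in $\degs$.

On logarithmic axes, a cost $ax^k$ becomes the line $y=kt+\log a$. A \emph{monotone path} in a finite arrangement of nonvertical lines is a continuous function $\R\to\R$ whose graph lies in the union of the lines. A \emph{turn} is a point at which it changes line. Let $T_\degs(n)$ be the largest number of turns of a monotone path in an arrangement of at most $n$ lines with slopes in $\degs$.

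\begin{theorem}\label{thm:single}
There are constants $c,C>0$, depending only on $\degs$, such that
\[
c\,\bigl(T_\degs(\lfloor m/2\rfloor)-d\bigr)\le I_\degs(m)\le C\,\bigl(T_\degs(Cm)+2\bigr).
\]
\end{theorem}

\begin{corollary}\label{cor:single}
\leavevmode
\begin{enumerate}
\item[(a)] If $|\degs|\le3$, then $I_\degs(m)=\Theta(m)$.
\item[(b)] If $\degs=\{0,1,2,3\}$, then $I_\degs(m)=\Theta(m^{3/2})$.
\item[(c)] For every $\degs$ there is $\eta>0$ with $I_\degs(m)=O(m^{2-\eta})$.
\item[(d)] For every $\eta>0$ there is $d$ with $I_{\{0,\dots,d\}}(m)=\Omega(m^{2-\eta})$.
\end{enumerate}
The lower bounds in \textup{(a)} and \textup{(b)} hold in networks where all paths are allowed.
\end{corollary}

Both results are proved in Appendix~\ref{app:single}. They show that the number of exponents matters here more than their size. A BPR network of any fixed degree has linear total inefficiency, while a cubic network need not.

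\section{Discussion}

With polynomial costs, the intermediate regime consists of boundedly many windows on the logarithmic scale, each of bounded width for a given tolerance. The cost coefficients can move these windows, but the structure of the network limits their number. For a planner of two-way roads, this means that the gains from coordination can be large only near a short list of cost levels, and that one list covers all demand matrices.

These are worst-case statements. The constants are not optimized, the extremal examples use widely spread coefficients, and a given city may well operate inside one of its windows. We have not determined the exponent of $I_{\{0,\dots,d\}}(m)$ for $d\ge4$. For quartic polynomials it lies between $3/2$ and $5/3$. The lower bound in Corollary~\ref{cor:single}(d) uses prescribed path sets, and we do not know whether the exponent can exceed $3/2$ when all paths are allowed.

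\appendix

\section{Proofs of the lower bounds of Sections \ref{sec:first} and \ref{sec:twoway}}\label{app:examples}

All our examples are families $\net_R$ on a fixed graph, in which term $j$ has coefficient $R^{b_j}$. Fix a number $u$, and numbers $t^i$ for the O/D pairs that are to have positive demand. Term $j$ is \emph{fast}, \emph{tight} or \emph{slow} for pair $i$ if $b_j+(k_j+1)t^i$ is less than, equal to, or greater than $u$, respectively.

We call $(u,(t^i))$ a \emph{site} of degrees $k\ne l$ if the following hold.
\begin{enumerate}
\item[(S1)] One \emph{leading} pair has a path containing a tight term $j_1$ of degree $k$ and a path containing a tight term $j_2$ of degree $l$. Each of these paths has only fast terms apart from its tight one. Every path of the pair contains $j_1$, $j_2$ or a slow term.
\item[(S2)] Every other pair with positive demand has a path with only fast terms.
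\end{enumerate}
With only one such pair, put $y=u-t$. A term is then fast, tight or slow according as the line with slope $k_j$ and intercept $b_j$ passes below, through or above the point $(t,y)$.

\begin{lemma}\label{lem:site}
At a site, let $\mu^i=MR^{t^i}$ with $M>0$ fixed. As $R\to\infty$, the quantities $R^{-u}\Opt$ and $R^{-u}\Eq$ converge to the optimal and equilibrium costs of two parallel links with costs $x^k,x^l$ and demand $M$. Consequently:
\begin{enumerate}
\item[(a)] If there are $N$ sites with distinct values of $u$, then $\liminf A(\net_R)\ge c_\degs N$.
\item[(b)] If there are $N$ sites of the form $t^i=t+\nu^i$, with a common vector $\nu$ and distinct values of $t$, then $\liminf I(\net_R,(R^{\nu^i})_i)\ge c_\degs N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take either $w_j=1$ for all $j$ or $w_j=1/(k_j+1)$ for all $j$. Let $V_R(M)$ be the minimum of $R^{-u}\sum_jw_jR^{b_j}x_j^{k_j+1}$ over all flows. We claim that
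\[
V_R(M)\to V(M)=\min_{0\le\xi\le M}\bigl[w_{j_1}\xi^{k+1}+w_{j_2}(M-\xi)^{l+1}\bigr].
\]
For the upper bound, split the leading pair in the proportion $\xi:(M-\xi)$ over its two paths, and send the other pairs along their fast paths. The rescaled loads $R^{(b_j-u)/(k_j+1)}x_j$ tend to $\xi$ for $j_1$, to $M-\xi$ for $j_2$, and to $0$ for all other terms. In particular, $V_R(M)$ is bounded. So in a minimizer, the fraction of the leading demand that crosses a slow term tends to $0$. The rest crosses $j_1$ or $j_2$, which gives the lower bound.

The first choice of weights yields the claim for $\Opt$. For the second choice, let $x$ be feasible at scale $M'$, and let $x^*$ be an equilibrium at scale $M$. Convexity and the equilibrium condition give
\[
\Phi(x)-\Phi(x^*)\ge\sum_ec_e(x_e^*)(x_e-x_e^*)\ge(M'/M-1)\Eq .
\]
Hence $R^{-u}\Eq/M$ is a subgradient of $V_R$ at $M$. The limit $V$ is differentiable, and its derivative is the common path cost in the two-link equilibrium \citep[Section~3]{CDS24a}. Subgradients lie between difference quotients, so they converge to $V'(M)$.

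Finally, fix $L>1$ and let $M$ range over $[1/L,L]$ at each site. For large $R$, the resulting ranges of levels in case (a), and of demands in case (b), are disjoint. Apply Fatou's lemma, together with Lemma~\ref{lem:ray} in case (a), and let $L\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:hubs}]
Put $u_{ij}=2ni+j$. These $n^2$ numbers are distinct. Let $\nu^{ij}=ni+j-\frac34u_{ij}$, and for a given $u$ take $t^{ij}=\frac34u+\nu^{ij}$. For the constant and the linear term of pair $(i,j)$, the quantity $b+(k+1)t^{ij}$ equals, respectively,
\[
u_{ij}+\tfrac34(u-u_{ij})\qquad\text{and}\qquad u_{ij}+\tfrac32(u-u_{ij}).
\]
Both terms are tight if $u=u_{ij}$. The first is fast if $u>u_{ij}$, and the second is fast if $u<u_{ij}$. So each $u_{ij}$ gives a site led by $(i,j)$, and Lemma~\ref{lem:site} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:twoway-tight}]
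Write $\degs=\{k_0<\dots<k_s\}$ and number the roads. Choose $\xi_{r,i}\in(0,1)$, strictly increasing in the road $r$ for even $i$ and strictly decreasing for odd $i$. Give both directions of $r$ the cost
\[
\sum_iR^{b_{r,i}}x^{k_i},\qquad b_{r,i}=\xi_{r,i}-(d+2)k_i^2 .
\]
The O/D pairs are the pairs of adjacent vertices.

Fix $i<s$ and list the roads by increasing $\xi_{r,i}$, hence by decreasing $\xi_{r,i+1}$. Exactly $\beta$ roads $r$ have endpoints that are already joined by earlier roads. For such an $r$, let $g$ be the last road in the list for which the roads from $g$ up to the predecessor of $r$ join these endpoints. Let $(t,y)$ be the crossing of the lines of the terms $(r,k_i)$ and $(g,k_{i+1})$. We give positive demand only to the endpoints of $r$.

We have $t=(d+2)(k_i+k_{i+1})+\delta$ with $|\delta|<1$. At $t$, the line of a term of degree $k\notin\{k_i,k_{i+1}\}$ has height less than
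\[
y+1+d-(d+2)(k-k_i)(k-k_{i+1})<y,
\]
so that term is fast. Terms of degree $k_i$ are fast before $r$ in the list and slow after $r$. Terms of degree $k_{i+1}$ are slow before $g$ and fast after $g$.

A path without slow terms is therefore either $r$ itself, or lies within the roads from $g$ to the predecessor of $r$. In that subgraph, $g$ is a bridge separating the endpoints of $r$, so all paths of the second kind cross $g$, and in the same direction. Hence we have a site of degrees $k_i,k_{i+1}$.

This gives $s\beta=N$ sites. At the site $(r,i)$, both $t$ and $u=t+y$ are affine functions of $\xi$ in which $\xi_{r,i}$ is the only variable with a positive coefficient. For generic $\xi$, the values of $t$ are thus distinct, and so are those of $u$. Lemma~\ref{lem:site} now gives (a), (b) and (c).
\end{proof}

\section{Proofs of the upper bounds of Sections \ref{sec:twoway} and \ref{sec:general}}\label{app:upper}

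Both proofs couple the equilibrium with the optimum. A \emph{trip} of a demand $\mu$ is a pair $\alpha=(p,p')$ of paths of the same O/D pair $i$, with $f^*_p>0$ and $\tilde f_{p'}>0$. Its \emph{weight} is $w_\alpha=f_p^*\tilde f_{p'}/\mu^i$. Then
\begin{equation}\label{eq:trips}
\sum_{\alpha:\,e\in p}w_\alpha=x_e^*,\qquad\sum_{\alpha:\,e\in p'}w_\alpha=\tilde x_e .
\end{equation}

\subsection{Two-way networks}

\begin{proof}[Proof of Theorem~\ref{thm:twoway}]
Orient the roads arbitrarily, and let $Z$ be the $\beta$-dimensional space of real circulations on them. For a road $r$ with directions $e,\bar e$, put $a_{r,k}=\max\{a_{e,k},a_{\bar e,k}\}$. For each demand, fix an equilibrium and an optimum, and put
\[
X_r=\max\{x^*_e,x^*_{\bar e},\tilde x_e,\tilde x_{\bar e}\}.
\]
If the demand has level $u$, then for every $k\in\degs$,
\begin{equation}\label{eq:norm}
\sum_ra_{r,k}X_r^{k+1}\le\kappa(\Eq+\Opt)\le2\kappa(d+1)e^u .
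\end{equation}

\smallskip\noindent\emph{Step 1: Each trip defines a cycle and linear forms on $Z$.}
For a trip $\alpha=(p,p')$, let $z^\alpha\in Z$ be the signed incidence vector of $p$ minus that of $p'$. By \eqref{eq:trips},
\begin{equation}\label{eq:zsum}
\sum_\alpha w_\alpha|z_r^\alpha|\le4X_r .
\end{equation}
Let $\pi(v)$ be the distance from the origin of the trip to the vertex $v$, for the edge lengths $c_e(x_e^*)$. Let $\Delta_r$ be the increment of $\pi$ along the oriented road $r$.

If $e$ is a direction of $r$ along which $\pi$ does not decrease, then $|\Delta_r|\le c_e(x_e^*)$. So $\Delta_r=\vartheta_rc_e(x_e^*)$ with $|\vartheta_r|\le1$, where we take $\vartheta_r=0$ if $\Delta_r=0$. Put $\Delta_{r,k}=\vartheta_ra_{e,k}(x_e^*)^k$. Then
\begin{equation}\label{eq:split}
\sum_k\Delta_{r,k}=\Delta_r,\qquad|\Delta_{r,k}|\le a_{r,k}X_r^k .
\end{equation}
Moreover, if $e'$ is either direction of $r$, and $\chi=\pm1$ is its sign relative to the orientation, then
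\begin{equation}\label{eq:sub}
\chi\Delta_{r,k}\le a_{e',k}(x^*_{e'})^k,\qquad\text{with equality if }e'\in p .
\end{equation}
Indeed, the left side can be positive only if $e'=e$. If $e'\in p$, then $\chi\Delta_r=c_{e'}(x^*_{e'})$ because $p$ is a shortest path. In that case either $e'=e$ and $\chi\vartheta_r=1$, or both sides of \eqref{eq:sub} vanish.

Since $\Delta$ is a potential difference, $\sum_rz_r\Delta_r=0$ for every $z\in Z$. For each $h\in\degs'=\degs\setminus\{\min\degs\}$, we thus obtain a linear form on $Z$ with two expressions:
\begin{equation}\label{eq:form}
\varphi_h^\alpha(z)=\sum_rz_r\sum_{k\ge h}\Delta_{r,k}=-\sum_rz_r\sum_{k<h}\Delta_{r,k}.
\end{equation}

\smallskip\noindent\emph{Step 2: A loss makes the forms large on their own cycles.}
Let $h^-$ denote the predecessor of $h$ in $\degs$. The convexity of the social cost, \eqref{eq:trips} and \eqref{eq:sub} give
\begin{align*}
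\Eq-\Opt&\le\sum_{e,k}(k+1)a_{e,k}(x_e^*)^k(x_e^*-\tilde x_e)\\
&\le\sum_\alpha w_\alpha\sum_{r,k}(k+1)z_r^\alpha\Delta^\alpha_{r,k}
=\sum_{h\in\degs'}(h-h^-)\sum_\alpha w_\alpha\varphi_h^\alpha(z^\alpha).
\end{align*}
The gaps $h-h^-$ add up to at most $d$. So each demand with loss $\eps>0$ and level $u$ can be assigned a \emph{type} $h\in\degs'$ such that
\begin{equation}\label{eq:diag}
\sum_\alpha w_\alpha\varphi_h^\alpha(z^\alpha)\ge\eps e^u/d .
\end{equation}
From now on we fix $h$, and we let $\theta$ be the midpoint of $1/(h+1)$ and $1/(h^-+1)$.

\smallskip\noindent\emph{Step 3: The forms are small on cycles from distant levels.}
Let $\mu$ and $\mu'$ have levels $u$ and $u'$, and load bounds $X$ and $X'$. Let $\mathcal K=\{k\in\degs:k\ge h\}$ if $u\ge u'$, and $\mathcal K=\{k\in\degs:k<h\}$ otherwise. In both cases $|\mathcal K|\le d$, and
\[
\frac{u-u'}{k+1}\le\theta(u-u')-\gamma|u-u'|\qquad\text{for }k\in\mathcal K .
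\]
For a trip $\alpha$ of $\mu$, put
\[
B(\alpha,\mu')=\sum_r|z_r^\alpha|\sum_{k\in\mathcal K}a_{r,k}(X_r')^k .
\]
By \eqref{eq:split} and the appropriate expression in \eqref{eq:form},
\begin{equation}\label{eq:B}
|\varphi_h^{\alpha'}(z^\alpha)|\le B(\alpha,\mu')\qquad\text{for every trip $\alpha'$ of $\mu'$}.
\end{equation}
H\"older's inequality and \eqref{eq:norm} yield
\[
\sum_ra_{r,k}X_r(X_r')^k\le2\kappa(d+1)\,e^{u'+(u-u')/(k+1)} .
\]
Together with \eqref{eq:zsum}, this gives
\begin{equation}\label{eq:off}
e^{-(1-\theta)u'}\sum_\alpha w_\alpha B(\alpha,\mu')\le8\kappa d(d+1)\,e^{\theta u}\,e^{-\gamma|u-u'|}.
\end{equation}

\smallskip\noindent\emph{Step 4: Separated demands give independent cycles.}
Let $\mu_1,\dots,\mu_N$ be demands of type $h$, with levels $u_i$ and losses $\eps_i>0$. Suppose that
\begin{equation}\label{eq:sep}
\sum_{j\ne i}e^{-\gamma|u_i-u_j|}<\frac{8\eps_i}K=\frac{\eps_i}{8\kappa d^2(d+1)}\qquad\text{for every }i .
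\end{equation}
We claim that $N\le\beta$. For each $i$, consider the quantity
\[
e^{-(1-\theta)u_i}\varphi_h^\alpha(z^\alpha)-\sum_{j\ne i}e^{-(1-\theta)u_j}B(\alpha,\mu_j).
\]
By \eqref{eq:diag}, \eqref{eq:off} and \eqref{eq:sep}, its weighted sum over the trips $\alpha$ of $\mu_i$ is positive. Choose a trip $\alpha_i$ for which it is positive. By \eqref{eq:B}, the $N\times N$ matrix
\[
\Bigl(e^{-(1-\theta)u_j}\,\varphi_h^{\alpha_j}(z^{\alpha_i})\Bigr)_{i,j}
\]
is strictly diagonally dominant in its rows, hence nonsingular. Therefore $z^{\alpha_1},\dots,z^{\alpha_N}$ are linearly independent in $Z$, which proves the claim.

\smallskip\noindent\emph{Step 5: Choosing the critical levels.}
Start from $\crit_h=\varnothing$. Call a demand of type $h$ \emph{uncovered} if $\eps(\mu)>Ke^{-\gamma\dist(u(\mu),\crit_h)}$. As long as uncovered demands exist, select one whose loss is at least half the supremum of their losses, and add its level to $\crit_h$.

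Let $\mu_1,\dots,\mu_N$ be the first $N$ selections. If $i<j$, then $\mu_j$ was still uncovered after step $i$, so $Ke^{-\gamma|u_i-u_j|}<\eps_j\le2\eps_i$. Since losses are at most $d$, we get
\[
e^{-\gamma|u_i-u_j|}<\frac{2\min\{\eps_i,\eps_j\}}K\le\frac12\qquad\text{for all }i\ne j .
\]
On each side of $u_i$, the terms of the sum in \eqref{eq:sep} thus start below $2\eps_i/K$ and decrease by a factor of at least $2$ each time. So \eqref{eq:sep} holds, and $N\le\beta$.

The procedure therefore stops with $|\crit_h|\le\beta$. The set $\crit=\bigcup_{h\in\degs'}\crit_h$ satisfies \eqref{eq:main}.
\end{proof}

\subsection{General networks}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Fix a demand of level $u$, and drop the argument $u$ from $s_e,q_e,\rho_{ef}$ and $\osc_e$. By \eqref{eq:basic}, we have $x_e^*,\tilde x_e\le s_e$. Hence $\tau_e=c_e(x_e^*)$ satisfies $\tau_e\le Qe^u/s_e$.

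If $0<x\le s_e$ and $C_e(x)=e^v$, then $xc_e(x)=q_e(v)e^v$. So $|xc_e(x)-q_eC_e(x)|\le e^u\osc_e$ on $[0,s_e]$. Using this at $x_e^*$ and $\tilde x_e$, and then the convexity of $C_e$, we obtain
\begin{equation}\label{eq:first}
\Eq-\Opt\le2e^u\sum_e\osc_e+\sum_eq_e\tau_e(x_e^*-\tilde x_e).
\end{equation}

Let $\prec$ order the edges of nonzero cost by increasing capacity, with ties broken arbitrarily. For a trip $\alpha=(p,p')$, let $b$ be the first such edge in $p\cup p'$. Trips with no such edge contribute nothing below. Put $z_e=\mathbf 1_{e\in p}-\mathbf 1_{e\in p'}$. The equilibrium condition says that $\sum_ez_e\tau_e\le0$, so
\[
\sum_eq_e\tau_ez_e\le\sum_e(q_e-q_b)\tau_ez_e\le\sum_{e\succ b}|q_e-q_b|\,\tau_e .
\]
By \eqref{eq:trips}, the trips with $b=f$ have total weight at most $x_f^*+\tilde x_f\le2s_f$. Summing over trips gives
\[
\sum_eq_e\tau_e(x_e^*-\tilde x_e)\le2Qe^u\sum_{f\prec e}|q_e-q_f|\,\frac{s_f}{s_e}.
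\]
Combined with \eqref{eq:first}, this is \eqref{eq:general}.

To prove \eqref{eq:TV}, we may assume that every $q_e$ has finite variation. Then
\[
\osc_e(u)\le\int_{-\infty}^ue^{v-u}\,|dq_e(v)|,
\]
so $\int\osc_e\le\TV(q_e)$ by Fubini's theorem. Also, $\rho_{ef}$ is locally Lipschitz, and $|q_e-q_f|\rho_{ef}=q_eq_f|\rho_{ef}'|\le Q^2|\rho_{ef}'|$ almost everywhere. It remains to integrate \eqref{eq:general} over $u$.
\end{proof}

\section{Proofs of the results of Section \ref{sec:single}}\label{app:single}

\subsection{The upper bound}

Let $\Theta_k$ be the fraction of the optimal cost that is due to terms of degree $k$. In this subsection, constants depend only on $d$.

\begin{lemma}\label{lem:share}
For every demand with $\Opt>0$, we have $\PoA-1\le C_1(1-\max_k\Theta_k)$.
\end{lemma}

\begin{proof}
Fix $k\in\degs$. Let $S^*$ and $\tilde S$ be the social costs of the terms of degree other than $k$, at equilibrium and at the optimum. Subtracting $(k+1)\Phi$ from the social cost cancels the terms of degree $k$. Since $\Phi(x^*)\le\Phi(\tilde x)$, this gives
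\[
\Eq-\Opt\le d\,(S^*+\tilde S).
\]
It therefore suffices to prove that $S^*=O(\tilde S)$.

Put $r_j=(k_j+1)/(k+1)$. The first-order conditions for $x^*$ and $\tilde x$ add up to
\[
\sum_ja_j\bigl((x_j^*)^{k_j}-r_j\tilde x_j^{k_j}\bigr)(x_j^*-\tilde x_j)\le0 .
\]
Summands with $k_j=k$ are nonnegative. For $k_j\ne k$ and $x,y\ge0$, we claim that
\[
(x^{k_j}-r_jy^{k_j})(x-y)\ge\tfrac14x^{k_j+1}-C_2y^{k_j+1}.
\]
If $x\ge2(d+1)y$, the two factors are at least $x^{k_j}/2$ and $x/2$; for $k_j=0$ this uses $r_j\le\frac12$. Otherwise, all the monomials involved are $O(y^{k_j+1})$. Hence $S^*\le4C_2\tilde S$.
\end{proof}

Now take a network with one O/D pair and $\Opt>0$. Let the demand be $M=e^t$, and put $y(t)=\log(\Opt/M)$. The optimal load of each term of positive degree is unique by strict convexity, so the functions $\Theta_k(t)$ are well defined and continuous. We set $\Theta_k=0$ for $k\notin\degs$.

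The function $y$ is the minimum of $\log\sum_ja_je^{k_jt}\zeta_j^{k_j+1}$ over the load vectors $\zeta$ of unit flows. It is therefore Lipschitz, and $y'=\sum_kk\Theta_k$ almost everywhere. With $U_k(t)=y(t)-kt$, this reads
\begin{equation}\label{eq:drift}
U_k'=\sum_l(l-k)\Theta_l .
\end{equation}

Next we show that a term matters only when its line passes near the point $(t,y(t))$. Put $v_j=\log a_j-U_{k_j}(t)$ and $\zeta_j=\tilde x_j/M\le1$. The share of term $j$ in the optimal cost is $\theta_j=e^{v_j}\zeta_j^{k_j+1}$. All paths used at the optimum have the same marginal cost, which is at most $(d+1)e^y$. Hence $\theta_j\le(d+1)\zeta_j$. Moreover, $\theta_j\le e^{v_j}$, and $\theta_j\le1$ forces $\zeta_j\le e^{-v_j/(k_j+1)}$. In all cases, $\theta_j\le(d+1)e^{-|v_j|/(d+1)}$. Thus
\[
\Theta_k(t)\le W_k(U_k(t)),\qquad
W_k(U)=\min\Bigl\{1,\ (d+1)\sum_{j:\,k_j=k}e^{-|U-\log a_j|/(d+1)}\Bigr\}.
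\]
Note that $\int_\R W_k\le2(d+1)^2m$ and $W_k(U')\ge e^{-|U-U'|}W_k(U)$. Define
\[
F_k(t)=\int_{-\infty}^{U_k(t)}W_k(U)\,dU,\qquad\delta=\frac1{6d(2d+3)^{d+1}} .
\]

\begin{lemma}\label{lem:drift}
If $\int_{t_0}^{t_1}(1-\max_k\Theta_k)\,dt\ge1$, then $F_k(t_1)-F_k(t_0)<-\delta$ for some $k$, and $F_l(t_1)-F_l(t_0)>\delta$ for some $l$.
\end{lemma}

\begin{proof}
We prove the first assertion. The second follows by reversing the order of the degrees and the signs in \eqref{eq:drift}. All integrals are over $[t_0,t_1]$, and $W_k$ stands for $W_k(U_k(t))$.

Suppose that $F_k(t_1)-F_k(t_0)\ge-\delta$ for $k=0,\dots,d$. Put $S_k=\int\sum_{l>k}\Theta_l$. We show by downward induction that
\[
S_k+\delta\le(2d+3)^{d-k}\delta\qquad\text{for }k=d,\dots,-1 .
\]
This is clear for $k=d$. Assume it for some $k\ge0$. By \eqref{eq:drift},
\[
F_k'\le d\sum_{l>k}\Theta_l-W_k\sum_{l<k}\Theta_l .
\]
Integrating, and adding the contribution of the degrees $l>k$, we get
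\[
\int W_k(1-\Theta_k)\le\eta:=(d+1)S_k+\delta<\frac1{6d}.
\]
Since $|U_k'|\le d(1-\Theta_k)$, we also have $\int W_k|U_k'|<1/6$.

Suppose that $W_k\ge\frac12$ at some time $t'\in[t_0,t_1]$. Then $W_k(U)\ge\frac16$ whenever $|U-U_k(t')|\le1$, and the last estimate prevents $U_k$ from leaving this range. It follows that $\int(1-\Theta_k)\le6\eta<1$, contrary to the hypothesis.

So $\Theta_k\le W_k<\frac12$ throughout, and $\int\Theta_k\le2\int W_k(1-\Theta_k)\le2\eta$. This gives $S_{k-1}+\delta\le(2d+3)(S_k+\delta)$ and completes the induction. But then $t_1-t_0=S_{-1}<1$, which again contradicts the hypothesis.
\end{proof}

A finite set of points is an \emph{antichain} of an arrangement if, for every ordered pair $(z,z')$ of distinct points, some line passes strictly below $z$ and strictly above $z'$. The next lemma is essentially due to \citet{PR07}. We include a proof because we need to keep the same slopes.

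\begin{lemma}\label{lem:antichain}
An arrangement with an antichain of $N\ge3$ points has a monotone path with at least $N-2$ turns.
\end{lemma}

\begin{proof}
After a small perturbation, the points lie in open cells of the arrangement. Let $h_i$ be the upper envelope of the lines below cell $i$, and let $J_i$ be the projection of this cell on the horizontal axis. For $j\ne i$, some line lies below cell $j$ and above cell $i$, so $h_i<h_j$ on $J_i$. Hence the intervals $J_i$ are disjoint, and the monotone path $\min_jh_j$ follows the lower boundary of cell $i$ over $J_i$.

All cells except the leftmost and the rightmost are bounded polygons without vertical sides. Each has a vertex above the interior of $J_i$, on its lower or on its upper boundary. In the latter case, reroute the path along the upper boundary.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:single}]
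For each $k$ with $W_k\not\equiv0$, draw the lines $y=kt+U$ for which $\int_{-\infty}^UW_k$ is a positive multiple of $\delta$. This gives at most $Cm$ lines, with slopes in $\degs$.

Let $N$ be a positive integer smaller than $\int_\R(1-\max_k\Theta_k)$. Choose $t_0<\dots<t_N$ so that the integral between consecutive points equals $1$. By Lemma~\ref{lem:drift}, the $N+1$ points $(t_i,y(t_i))$ form an antichain. Lemma~\ref{lem:antichain} gives $N-1\le T_\degs(Cm)$. So the integral is at most $T_\degs(Cm)+2$, and Lemma~\ref{lem:share} concludes the proof.
\end{proof}

\subsection{The lower bound}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:single}]
Take a monotone path with $T$ turns in an arrangement of $n\le m/2$ lines with slopes in $\degs$. Call a turn a \emph{peak} if the slope decreases there. The slope cannot increase at more than $d$ consecutive turns, so there are at least $(T-d)/(d+1)$ peaks.

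Build a series of $n$ stages. The stage for the line $y=kt+b$ has two parallel edges, with costs $R^bx^k$ and $0$. Paths through this graph correspond to sets of lines. We allow a set if, for every peak, it contains one of the two lines that form the peak or a line strictly above the peak.

Let $z$ be a peak and let $g$ be one of its two lines. We claim that $g$, together with all lines strictly below $z$, is an allowed set. Consider another peak $z'$. By symmetry, assume that it lies to the right of $z$, and compare slopes with the chord $zz'$.

If $g$ is steeper than the chord, it passes above $z'$. Otherwise, the path leaves $z$ with slope at most that of the chord. If the path coincides with the chord up to $z'$, then $g$ is the line on which it enters $z'$. If not, some segment of the path between $z$ and $z'$ has greater slope than the chord and meets it at a point other than $z$. To find one, take the first return to the chord after a dip below it or, if there is no dip, the first departure from the chord. The line of this segment passes strictly below $z$. It either passes strictly above $z'$ or is the line on which the path enters $z'$. This proves the claim.

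Every peak is therefore a site, and Lemma~\ref{lem:site}(b) gives the bound.
\end{proof}

\subsection{Proof of Corollary \ref{cor:single}}

\noindent\emph{Upper bounds.}
\citet{D05} proved that a monotone path among $n$ lines with $r$ slopes has $O(n^{2-\eta_r})$ turns for some $\eta_r>0$. His bounds are $O(n)$ for $r\le3$, $O(n^{3/2})$ for $r=4$, and $O(n^{5/3})$ for $r=5$. With Theorem~\ref{thm:single}, this gives (c) and the upper bounds in (a) and (b).

We recall the short argument for $r\le4$. A line of least or greatest slope carries at most one segment of the path. For $r\le3$, every turn involves such a segment, so there are at most $2n$ turns. For $r=4$, deleting these segments leaves at most $n+1$ staircases in the two middle slopes. A staircase with $\ell$ segments uses at least $\lfloor\ell/2\rfloor$ lines of each slope, and lines of opposite families cross within its own range of abscissae. So $\sum\lfloor\ell/2\rfloor^2\le n^2$, and the Cauchy--Schwarz inequality gives $\sum\ell=O(n^{3/2})$.

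\smallskip\noindent\emph{Lower bounds in \textup{(a)} and \textup{(b)}.}
For (a), use Theorem~\ref{thm:twoway-tight}(c). For (b), let $i,j$ range over $\{1,\dots,n\}$ and put
\[
\sigma=\frac1{7n},\qquad Y_{ij}=6ni-j,\qquad Z_{ij}=2j-3ni .
\]
Take vertices $O,A_i,H_s,B_j,D$, where $0\le s\le n$, and the following edges:
\begin{itemize}
\item for each $(i,j)$, an edge $O\to A_i$ and an edge $B_j\to D$, both labeled $(i,j)$, with cost $R^{Y_{ij}-1/2}+R^{Z_{ij}-1/2}x^3$;
\item edges $A_i\to H_s$ with cost $R^{3ni+\sigma s}x$;
\item edges $H_s\to B_j$ with cost $R^{j-\sigma(s+1)}x^2$.
\end{itemize}
There are at most $6n^2$ edges, and all paths from $O$ to $D$ are allowed.

For $i,j,s\in\{1,\dots,n\}$, consider the point $(t,y)$ given by $y-t=3ni+\sigma s$ and $y-2t=j-\sigma s$. At this point,
\[
y=Y_{ij}+3\sigma s,\qquad y-3t=Z_{ij}-3\sigma s,\qquad0<3\sigma s<\tfrac12 .
\]
So the edges labeled $(i,j)$ have only fast terms. Any other label $(i',j')$ satisfies $Y_{i'j'}\ge Y_{ij}+1$ or $Z_{i'j'}\ge Z_{ij}+1$, so its edges have a slow term.

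A path without slow terms thus passes through $A_i$, some $H_{s'}$, and $B_j$. Its linear term is slow if $s'>s$, and its quadratic term is slow if $s'<s-1$. For $s'=s$, the linear term is tight and the quadratic term is fast. For $s'=s-1$, the reverse holds. This gives $n^3$ sites, with distinct values $t=3ni-j+2\sigma s$, and Lemma~\ref{lem:site}(b) applies.

\smallskip\noindent\emph{Proof of \textup{(d)}.}
Call $a\ge0$ \emph{attainable} if, for some fixed finite set $\Sigma$ of rational slopes, there are arrangements of at most $n$ lines with slopes in $\Sigma$ that have antichains of size $\Omega(n^a)$. Clearly $0$ is attainable. We show that if $a$ is attainable and $0<\eta<\frac12$, then so is $1+a(\frac12-\eta)$.

Let $X_0=\{1,\dots,q\}^2$. For $k\in\Sigma$, the function $y-kt$ takes $O(q)$ values on $X_0$. Fix $q$ so large that it takes at most $q^{1+2\eta}$ values for every $k\in\Sigma$. Now apply the map $(t,y)\mapsto(t+y/L,y)$, for a large integer $L$, to $X_0$ and to all the arrangements. This map keeps the slopes rational and preserves which points lie above which lines. It also makes the abscissae of $X_0$ distinct. We may thus assume that, for some integer $\sigma$, any two points of $X_0$ satisfy $|\Delta y|<\sigma|\Delta t|$.

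For $r\ge1$ and a sufficiently small $\epsilon>0$, let
\[
X=X_0+\epsilon X_0+\dots+\epsilon^{r-1}X_0 .
\]
This set has $P=q^{2r}$ points, and any two of them still satisfy $|\Delta y|<\sigma|\Delta t|$. For $k\in\Sigma$, the function $y-kt$ takes at most $P^{1/2+\eta}$ values on $X$.

Take an arrangement of at most $P^{1/2-\eta}$ lines with slopes in $\Sigma$ and an antichain of size $\Omega(P^{a(1/2-\eta)})$. Shrink it toward the origin and translate it by each $x\in X$. Each line has at most $P^{1/2+\eta}$ distinct translates, so at most $P$ lines arise.

For each $x\in X$, add two lines of slopes $\pm\sigma$ through a point slightly below $x$. If the copies are small enough, both lines pass below the copy of the antichain at $x$, and every other copy lies below one of them. The union of the copies is therefore an antichain of size $\Omega(P^{1+a(1/2-\eta)})$, for at most $3P$ lines with slopes in $\Sigma\cup\{\pm\sigma\}$. Since $P$ ranges over a geometric sequence, the new exponent is attainable.

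The iteration $a\mapsto1+a(\frac12-\eta)$ converges to $2/(1+2\eta)$, so every $a<2$ is attainable. Finally, a map $(t,y)\mapsto(t,Ly+L't)$ with suitable positive integers $L,L'$ turns a finite set of rational slopes into nonnegative integers. Lemma~\ref{lem:antichain} and Theorem~\ref{thm:single} now give (d). \qed

\begin{thebibliography}{99}\small

\bibitem[Balogh et~al.(2004)]{BRSSS04}
Balogh, J., Regev, O., Smyth, C., Steiger, W., and Szegedy, M. (2004). Long monotone paths in line arrangements. \emph{Discrete Comput. Geom.}, 32:167--176.

\bibitem[Beckmann et~al.(1956)]{BMW56}
Beckmann, M., McGuire, C.~B., and Winsten, C.~B. (1956). \emph{Studies in the Economics of Transportation}. Yale University Press.

\bibitem[Colini-Baldeschi et~al.(2020)]{CCMS20}
Colini-Baldeschi, R., Cominetti, R., Mertikopoulos, P., and Scarsini, M. (2020). When is selfish routing bad? The price of anarchy in light and heavy traffic. \emph{Oper. Res.}, 68. arXiv:1703.00927.

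\bibitem[Colini-Baldeschi et~al.(2019)]{CCS19}
Colini-Baldeschi, R., Cominetti, R., and Scarsini, M. (2019). Price of anarchy for highly congested routing games in parallel networks. \emph{Theory Comput. Syst.}, 63.

\bibitem[Cominetti et~al.(2024a)]{CDS24a}
Cominetti, R., Dose, V., and Scarsini, M. (2024a). The price of anarchy in routing games as a function of the demand. \emph{Math. Program.}, 203:531--558.

\bibitem[Cominetti et~al.(2024b)]{CDS24b}
Cominetti, R., Dose, V., and Scarsini, M. (2024b). Phase transitions of the price-of-anarchy function in multi-commodity routing games. \emph{Transp. Res. B}, 182:102922.

\bibitem[D'Ambrosio(2026)]{DA26}
D'Ambrosio, I. (2026). An exact counterexample to affine-like price-of-anarchy shape in quartic BPR routing. arXiv:2609.26179.

\bibitem[Dumitrescu(2005)]{D05}
Dumitrescu, A. (2005). Monotone paths in line arrangements with a small number of directions. \emph{Discrete Comput. Geom.}, 33:687--697.

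\bibitem[Friedman(2004)]{F04}
Friedman, E.~J. (2004). Genericity and congestion control in selfish routing. In \emph{Proc. 43rd IEEE Conference on Decision and Control}.

\bibitem[Klimm and Warode(2019)]{KW19}
Klimm, M. and Warode, P. (2019). Computing all Wardrop equilibria parametrized by the flow demand. In \emph{Proc. SODA}, 917--934.

\bibitem[Koutsoupias and Papadimitriou(1999)]{KP99}
Koutsoupias, E. and Papadimitriou, C. (1999). Worst-case equilibria. In \emph{Proc. STACS}, 404--413.

\bibitem[Matou\v{s}ek(1991)]{M91}
Matou\v{s}ek, J. (1991). Lower bounds on the length of monotone paths in arrangements. \emph{Discrete Comput. Geom.}, 6:129--134.

\bibitem[O'Hare et~al.(2016)]{OCW16}
O'Hare, S.~J., Connors, R.~D., and Watling, D.~P. (2016). Mechanisms that govern how the price of anarchy varies with travel demand. \emph{Transp. Res. B}, 84.

\bibitem[Pinchasi and Rote(2007)]{PR07}
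Pinchasi, R. and Rote, G. (2007). On the maximum size of an anti-chain of linearly separable sets and convex pseudo-discs. arXiv:0707.0311.

\bibitem[Roughgarden(2003)]{R03}
Roughgarden, T. (2003). The price of anarchy is independent of the network topology. \emph{J. Comput. System Sci.}, 67:341--364.

\bibitem[Roughgarden and Tardos(2002)]{RT02}
Roughgarden, T. and Tardos, \'E. (2002). How bad is selfish routing? \emph{J. ACM}, 49:236--259.

\bibitem[Wang et~al.(2026)]{WSW26}
Wang, J., Shao, H., and Wu, T. (2026). Regularity of the price of anarchy in routing games over the multivariate demand space. arXiv:2610.16185.

\bibitem[Wu and M\"ohring(2023)]{WM23}
Wu, Z. and M\"ohring, R.~H. (2023). A sensitivity analysis of the price of anarchy in nonatomic congestion games. \emph{Math. Oper. Res.}, 48. arXiv:2007.13979.

\bibitem[Wu et~al.(2021)]{WMCX21}
Wu, Z., M\"ohring, R.~H., Chen, Y., and Xu, D. (2021). Selfishness need not be bad. \emph{Oper. Res.}, 69. arXiv:1712.07464.

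\bibitem[Youn et~al.(2008)]{YGJ08}
Youn, H., Gastner, M.~T., and Jeong, H. (2008). Price of anarchy in transportation networks: efficiency and optimality control. \emph{Phys. Rev. Lett.}, 101:128701.

\end{thebibliography}

\end{document}
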